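\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Spectral Expanders without Topological Overlap via Winding Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a spectral gap has topological overlap: every continuous map from it to the line has a fiber meeting a constant fraction of the edges. For simplicial complexes, a uniform gap of the Laplacians and Gromov's topological overlap property are two standard notions of expansion. It was known that the gap does not imply coboundary expansion, the usual sufficient condition for overlap. Whether it implies overlap itself was, to our knowledge, open.

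We show that it does not, in any dimension $d\ge2$. We construct $d$-dimensional complexes on $N$ vertices with a complete $(d-1)$-skeleton, bounded codegree, a constant spectral gap in every degree and in every link, and constant geometric overlap, whose topological overlap is $N^{-\Omega(1)}$. We also construct spectral expanders of bounded vertex degree with topological overlap $O(N^{-1/2})$.

Our construction resembles the local lift of Ben Yaacov, Dikstein and Maor, which blows up the vertices of a complex and keeps the top faces that satisfy a parity equation. Our equation involves integer winding numbers, chosen so that almost every top face can be drawn with no interior. Their idea of using one signing of the top faces to control all links at once then reduces the codegree to a constant.
\end{abstract}

\section{Introduction}

Expansion of graphs can be defined by eigenvalues, by cuts or by drawings. A spectral gap forces every balanced cut to be large. Hence, whenever the graph is mapped continuously to the line, a constant fraction of the edges pass through the median of the vertex images.

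In higher dimensions these points of view lead to different definitions (see the survey \cite{Lub18}). The spectral definition goes back to Garland \cite{Gar73}. The topological one is due to Gromov \cite{Gro10}, who showed that any continuous map from the complete $d$-dimensional complex to $\R^d$ covers some point by a constant fraction of the top faces.

Spectral information controls \emph{affine} maps \cite{FGLNP12,PRT16,Par17}. It also gives results for continuous maps when the preimages of a point are counted with multiplicity \cite{Gro10,BS24}. For arbitrary continuous maps, the standard route goes instead through isoperimetric inequalities over $\mathbb F_2$ \cite{Gro10,DKW16}, which are much harder to verify than a bound on eigenvalues. This raises a basic question: \emph{is every family of spectral expanders a family of topological expanders?} In this work we answer it negatively in every dimension $d\geq2$.

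\subsection{Preliminaries on Spectral and Topological Expanders}

Let $X$ be a finite pure $d$-dimensional simplicial complex, and let $X(i)$ be its set of $i$-dimensional faces. We call the $d$-faces \emph{top faces} and the $(d-1)$-faces \emph{ridges}. The \emph{codegree} of a ridge is the number of top faces containing it. For a real $i$-cochain $a$, let
\[
\|a\|_X^2=\sum_{\sigma\in X(i)}|\{T\in X(d):T\supseteq\sigma\}|\cdot a(\sigma)^2 .
\]
We write $B^i$ for the space of $i$-coboundaries, where $B^0$ consists of the constant functions.

\begin{definition}[{Spectral expander, \cite[Definition 2.3]{Lub18}}]
The complex $X$ is a \emph{$\gamma$-spectral expander} if $\|\delta a\|_X^2\ge\gamma\min_{b\in B^i}\|a-b\|_X^2$ for every $0\le i\le d-1$ and every real $i$-cochain $a$.
\end{definition}

\begin{definition}[Overlap]
The \emph{topological overlap} of $X$ is the largest $\varepsilon$ such that, for every continuous $F:X\to\R^d$, some point lies in the images of at least $\varepsilon|X(d)|$ top faces. The \emph{geometric overlap} is defined in the same way, using only maps that are affine on each face.
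\end{definition}

\subsection{Our Results}

Our main result is in the setting of complete skeleta studied in \cite{PRT16,GW16,LLR19}.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are constants $c>0$ and $D_0$ such that, for every sufficiently large $N$, there is a pure $d$-dimensional complex $X$ on $N$ vertices with a complete $(d-1)$-skeleton and the following properties.
\begin{enumerate}
\item Every codegree is at most $D_0$.
\item The complex $X$ and all its links of dimension at least $1$ are $c$-spectral expanders.
\item The geometric overlap of $X$ is at least $c$.
\item The topological overlap of $X$ is at most $N^{-c}$.
\end{enumerate}
\end{theorem}

The answer remains negative if one asks for bounded vertex degree instead of a complete skeleton.

\begin{theorem}\label{thm:bounded}
For every $d\ge2$ there are a constant $c>0$ and an infinite family of $d$-dimensional $c$-spectral expanders of bounded vertex degree, in which a member with $N$ vertices has topological overlap $O(N^{-1/2})$.
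\end{theorem}

In both theorems the gap is a small constant depending only on $d$. We make no claim about complexes whose gap is close to $1$. The proof of Theorem~\ref{thm:main} is elementary, whereas Theorem~\ref{thm:bounded} takes known bounded degree high dimensional expanders as input.

\subsection{Comparing to Known Separations}

The closest earlier result is due to Gundert and Wagner \cite{GW16}. They plant a random $\mathbb F_2$-cochain, keep the top faces on which its coboundary vanishes, and add a few others. The resulting complexes have excellent spectral gaps and poor coboundary expansion. This shows that a sufficient condition for overlap can fail, but it does not produce a map with small overlap.

We also plant labels on the ridges. Ours are integers with a heavy tail, and they describe the map explicitly. By Gromov's criterion \cite{Gro10,DKW16}, our complexes also fail to be cosystolic expanders over $\mathbb F_2$. Separations in the opposite direction appear in \cite{SKM14}.

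\subsection{The Construction}

The \emph{local lift} of \cite{BDM24} replaces every vertex by two signed copies. It keeps a lifted top face if the product of its signs has a prescribed value. Our construction is similar, but has a large blow-up and integer labels on the ridges.

Take $d=2$. Color the vertices by $n$ colors, and draw all vertices of color $i$ at a point $P_i$ in the plane. A triangle with colors $i,j,k$ would ordinarily have to cover the interior of $P_iP_jP_k$. However, we may draw an edge with colors $i,j$ so that it makes $m$ extra turns around the perimeter of $P_iP_jP_k$. If the three edges of a triangle make a total of $-1$ extra turns, then its boundary is contractible in the perimeter. The whole triangle can then be drawn inside the perimeter, and we call it \emph{thin}. Thin triangles contribute almost nothing to the overlap.

A complex made only of thin triangles cannot be a spectral expander, since the winding number around a suitable point is a nontrivial cocycle. Some \emph{thick} triangles are therefore necessary. We use windings of size about $2^j$ on about a $2^{-j}$ fraction of the edges, for $0\le j\le M$. The thin triangles force the offending cocycles to double from each level to the next. Their squared norm at level $j$ is then proportional to $2^{-j}4^j$, so most of it lies on the last few levels. Thick triangles at level $M$ alone restore the spectral gap, and they form only about a $2^{-M}$ fraction of the complex.

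This gives a dense weighted complex. To make it sparse we use an idea of \cite{BDM24}. A signing of the top faces induces a signing of every one-dimensional link, and the Lov\'asz Local Lemma makes all these signings good, in the sense of Bilu and Linial \cite{BL06}, at the same time. We show that such a signing also controls the Laplacian on the ridges, and use it to round the weights.

\subsection{Related Work}

\paragraph{Topological expanders.} Bounded degree topological expanders were constructed in \cite{KKL16,EK16}. Examples with a complete skeleton and bounded codegree appear in \cite{LLR19}. A recent preprint constructs bounded degree $\mathbb F_2$-coboundary expanders in all dimensions \cite{OAI26}. All these works use $\mathbb F_2$-isoperimetry.

\paragraph{Multiplicities.} Gromov \cite{Gro10} proved overlap for two-dimensional Ramanujan complexes for maps that are boundedly many-to-one on each face (see the discussion in \cite{KKL16}). Bader and Sauer \cite{BS24} deduce waist inequalities in codimension two from property (T). Our maps wrap a few faces around their images a very large number of times.

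\paragraph{Techniques.} Repeated doubling is a familiar way to produce large integers from small complexes, see for example \cite{New19}. Averaging over cones is standard in this area \cite{Gro10}. Rounding one binary digit at a time comes from discrepancy theory \cite{LSV86}.

\subsection{Open Questions}

\paragraph{The size of the gap.} What is the largest spectral gap compatible with vanishing topological overlap in dimension $d$? We did not optimize our constants.

\paragraph{Regular and explicit examples.} The codegrees in Theorem~\ref{thm:main} agree up to a constant factor. Can they be made equal? Can the complexes be constructed in deterministic polynomial time?

\subsubsection{Organization of This Paper}

Section~\ref{sec:prelim} lists the results we use. Section~\ref{sec:lifts} defines winding lifts and builds the map. Section~\ref{sec:random} proves that a random weighted winding lift has a spectral gap. Section~\ref{sec:sign} rounds the weights and proves Theorem~\ref{thm:main}, and Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}.

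\section{Preliminaries}\label{sec:prelim}

We fix $d\ge2$. The constants in $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$.

\subsection{Cochains}

A cochain is a real alternating function on ordered faces, and $\delta a(v_0,\dots,v_i)=\sum_h(-1)^ha(v_0,\dots,\widehat{v_h},\dots,v_i)$. We write $|a|$ for the unweighted Euclidean norm, with one term per face, and $\dist$ for the corresponding distance. In the full simplex on $N$ vertices we have $\delta^*\delta+\delta\delta^*=N\cdot I$, so every $i$-cochain satisfies
\begin{equation}\label{eq:complete}
|\delta a|^2=N\dist(a,B^i)^2 .
\end{equation}

\subsection{Probabilistic and Geometric Tools}

We use the following two standard results (see \cite{AS16}).
\begin{itemize}
\item \emph{Bounded differences.} Suppose a function of independent variables changes by at most $c_i$ when the $i$-th variable changes. Then it deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.
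\item \emph{The Local Lemma.} Consider finitely many events determined by independent variables, and call two events adjacent if they share a variable. If there are $x_A\in[0,1)$ with $\Pr[A]\le x_A\prod_{A'\sim A}(1-x_{A'})$ for all $A$, then with positive probability none of the events occurs.
\end{itemize}

\begin{lemma}[{\cite[Lemma 3.3]{BL06}}]\label{lem:BL}
Let $A$ be a real symmetric matrix with zero diagonal whose rows have $\ell_1$-norm at most $K$. If $|\mathbf 1_S^\top A\mathbf 1_{S'}|\le\alpha\sqrt{|S||S'|}$ for all disjoint $S,S'$, then $\|A\|=O(\alpha\log(2+K/\alpha))$.
\end{lemma}

\begin{fact}[\cite{Pac98}]\label{fact:pach}
There is $\theta=\theta(d)>0$ such that every sufficiently large set of $N$ points in general position in $\R^d$ has disjoint subsets $V_0,\dots,V_d$, each of size at least $\theta N$, for which all simplices with one vertex in each $V_i$ have a common point.
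\end{fact}

\subsection{High Dimensional Expanders}

The following facts are needed only in Section~\ref{sec:bounded}. Call a pure complex a \emph{$\lambda$-HDX} if the weighted $1$-skeleton of every link of dimension at least $1$, including the complex itself, has second normalized eigenvalue at most $\lambda$. Two top faces are adjacent in the \emph{chamber graph} if they share a ridge.

\begin{fact}\label{fact:hdx}
\begin{enumerate}
\item For every $\lambda>0$ there is an infinite family of $(d+1)$-partite $d$-dimensional $\lambda$-HDXs of bounded vertex degree \cite{KO18}.
\item If $\lambda$ is small enough in terms of $d$, their chamber graphs are expanders \cite{KO20}.
\item Suppose all links of dimension at least $1$ of a pure $d$-dimensional complex, including the complex itself, are connected, and its one-dimensional links have second normalized eigenvalue at most $1/(2d)$. Then it is an $\Omega(1)$-spectral expander \cite{Gar73,Opp18}.
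\end{enumerate}
\end{fact}

\section{Winding Lifts}\label{sec:lifts}

In this section a complex may have several ridges, or several top faces, with the same vertex set. Every closed cell is still an embedded simplex.

\begin{definition}[Winding lift]
A \emph{winding lift} with $n$ colors is a $d$-dimensional complex in which every vertex $v$ has a color $\phi(v)\in[n]$ and every ridge $\sigma$ has a \emph{winding} $m(\sigma)\in\Z$. A ridge of winding $0$ is \emph{plain}. Every other ridge also has a \emph{pointer} $k(\sigma)\in[n]$.

A top face $T$ is \emph{coherent} if each of its non-plain ridges $T\setminus v$ has pointer $\phi(v)$. It is \emph{thin} if it is coherent, its colors are distinct, and the windings of its ridges sum to $-1$. Otherwise it is \emph{thick}.
\end{definition}

\subsection{Drawing a Winding Lift}

\begin{lemma}\label{lem:map}
Every winding lift has a continuous map $F$ to $\R^d$ with the following property. For every $z\in\R^d$ there is a set $J(z)$ of at most $d^2$ colors such that every thin face $T$ with $z\in F(T)$ has a vertex with color in $J(z)$.
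\end{lemma}

\begin{proof}
Choose $P_1,\dots,P_n\in\R^d$ with algebraically independent coordinates. Any $d+1$ of them are affinely independent. Moreover, $d+1$ hyperplanes spanned by pairwise disjoint $d$-tuples of them have no common point. For a set $\tau$ of $d+1$ colors, let $S_\tau$ be the boundary of the simplex spanned by $\{P_i:i\in\tau\}$. This is a $(d-1)$-sphere.

Let $F_0$ be the map that sends each vertex $v$ to $P_{\phi(v)}$ and is affine on each cell. Set $F=F_0$ on the $(d-2)$-skeleton, on plain ridges, and on ridges whose $d$ colors and pointer are not all distinct.

For any other ridge $\sigma$, put $\tau=\phi(\sigma)\cup\{k(\sigma)\}$. Then $\Phi=F_0(\sigma)$ is a facet of $S_\tau$, and we orient it as part of $S_\tau$. Choose $\psi_\sigma:\Phi\to S_\tau$ that fixes $\partial\Phi$ pointwise and for which the cycle $\psi_\sigma(\Phi)-\Phi$ represents $m(\sigma)[S_\tau]$. Such a map is obtained by pinching off a sphere inside $\Phi$ and mapping it with degree $m(\sigma)$. Set $F=\psi_\sigma\circ F_0$ on $\sigma$.

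Let $T$ be thin and $\tau=\phi(T)$. By coherence, $F$ maps $\partial T$ into $S_\tau$. Identifying $\partial T$ with $S_\tau$ through $F_0$, this map has degree $1+\sum_{v\in T}m(T\setminus v)=0$. It therefore extends to a map $T\to S_\tau$, which we take as $F|_T$. Extend $F$ over the thick faces arbitrarily.

Given $z$, consider the $d$-sets of colors whose convex hull contains $z$, and take a maximal pairwise disjoint family of them. It has at most $d$ members. Let $J(z)$ be their union. If $T$ is thin and $z\in F(T)$, then $z$ lies in the convex hull of $d$ of the colors of $T$. By maximality, one of these colors is in $J(z)$.
\end{proof}

\subsection{Doubling Patterns}

Fix an integer $M\ge1$. For $0\le j\le M$ let $p_j=-2^j$ and $q_j=2^j-1$, and say that these windings have \emph{level} $j$. Note that $q_0=0$. A \emph{pattern} is one of the following multisets of $d+1$ integers:
\begin{align*}
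A_j&=\{p_j,q_j,0,\dots,0\} &&(0\le j\le M),\\
B_j&=\{p_j,p_j,q_{j+1},0,\dots,0\} &&(0\le j<M),\\
B_M&=\{p_M,p_M,q_M,0,\dots,0\}.
\end{align*}
Every pattern except $B_M$ sums to $-1$. Let $\cP_j\subseteq\Z^{d+1}$ be the set of all orderings of $A_j$ and $B_j$. These sets are disjoint, and each has size $O(1)$.

The next lemma is the source of the spectral gap. Given real numbers $\alpha_i(m)$, for positions $0\le i\le d$ and windings $m$, define
\[
S(\bm)=\sum_{i=0}^d\alpha_i(m_i),\qquad x=S(\mathbf 0),\qquad s_i(m)=\alpha_i(m)-\alpha_i(0),\qquad u_j=s_0(p_j).
\]
Let $e_j$ and $e'_j$ be the maxima of $|S|$ over the orderings of $A_j$ and of $B_j$, respectively.

\begin{lemma}\label{lem:double}
For all $i$ and $j$,
\begin{equation}\label{eq:same}
|s_i(p_j)-u_j|\le2e_j,\qquad |x+s_i(q_j)|\le|u_j|+3e_j,\qquad |x+s_i(p_0)|\le e_0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:double}
|2u_j-u_{j+1}|\le2e_j+e'_j+e_{j+1}\quad(j<M),\qquad |u_M|\le e_M+e'_M .
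\end{equation}
\end{lemma}

\begin{proof}
We have $S(\bm)=x+\sum_is_i(m_i)$. Thus $|x+s_i(p_j)+s_{i'}(q_j)|\le e_j$ whenever $i\ne i'$. Comparing the positions $i$ and $0$ for $p_j$, with $q_j$ in a third position, gives the first inequality of \eqref{eq:same}. The second follows from the first, and the third is the case $j=0$.

For $j<M$, subtracting the value of $S$ on $(p_{j+1},0,q_{j+1},0,\dots)$ from its value on $(p_j,p_j,q_{j+1},0,\dots)$ gives $u_j+s_1(p_j)-u_{j+1}$. Subtracting its value on $(0,p_M,q_M,0,\dots)$ from its value on $(p_M,p_M,q_M,0,\dots)$ gives $u_M$. Together with \eqref{eq:same}, these prove \eqref{eq:double}.
\end{proof}

\section{Weighted Spectral Expanders via Random Winding Lifts}\label{sec:random}

Let $c_0=c_0(d)>0$ be a small constant, let $N$ be large, and put $M=\lfloor c_0\log_2N\rfloor$ and $n=2^M$. Let $\mu$ be the distribution on the windings $p_j,q_j$ in which a winding of level $j$ has probability proportional to $2^{-j}$. That probability lies between $2^{-j}/4$ and $2^{-j}/3$.

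\begin{construction}\label{con:random}
Let $V=[N]$. Give every vertex a uniform color in $[n]$. Give every $d$-subset of $V$ a winding drawn from $\mu$ and, if it is not plain, a uniform pointer. All these choices are independent. The \emph{label} of a ridge is its winding together with its pointer, if it has one.

A given label of winding $m$ has probability $\pi(m)$, where $\pi(0)=\mu(0)$ and $\pi(m)=\mu(m)/n$ for $m\ne0$. Put $\pi(\bm)=\prod_i\pi(m_i)$. For a parameter $D\geq1$ and a $(d+1)$-set $T$, define
\[
w(T)=\frac{D\,2^{-j}}{N\,\pi(\bm)}
\]
if $T$ is coherent and the windings of its ridges form a vector $\bm\in\cP_j$. Otherwise set $w(T)=0$.
\end{construction}

For $J\subseteq[n]$, call a non-plain ridge \emph{$J$-exposed} if its winding is $p_M$, or if the list of its $d$ colors and its pointer has a repetition or meets $J$.

\begin{theorem}\label{thm:weighted}
With probability $1-o(1)$ the following hold, with constants independent of $D$.
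\begin{enumerate}
\item We have $0\le w\le DN^{-3/4}$, and $\sum_{T\supset\sigma}w(T)\asymp D$ for every ridge $\sigma$.
\item Every $(d-1)$-cochain $a$ satisfies $\sum_Tw(T)\,\delta a(T)^2\gtrsim D\dist(a,B^{d-1})^2$.
\item If $V_0,\dots,V_d\subseteq V$ are disjoint and have size at least $\theta N$, then the total weight of the sets with one vertex in each $V_i$ is $\gtrsim DN^d$.
\item If $|J|\le d^2$, then the number of $J$-exposed ridges is $\lesssim N^d/n$.
\end{enumerate}
\end{theorem}

We first prove a counting lemma and derive the first, third and fourth items. The second item takes the rest of the section.

\subsection{Counting Configurations}

A \emph{configuration} $C$ consists of at most $3(d+1)$ points, a color for each point, and a label for each member of some family of $d$-sets of points. A \emph{copy} of $C$ is an injection of the points into $V$ that respects these colors and labels. For a set $R$ of points, $C[R]$ is the configuration induced on $R$. Put $\eta=N^{-1/8}$.

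\begin{lemma}\label{lem:count}
With probability $1-o(1)$, for all $C$ and $R$ (possibly empty), every copy of $C[R]$ extends to $(1\pm\eta)pN^r$ copies of $C$. Here $r$ is the number of points outside $R$, and $p$ is $n^{-r}$ times the product of the probabilities of the prescribed labels on the sets not contained in $R$.
\end{lemma}

\begin{proof}
Every label has probability at least $1/(4n^2)$, so $p\ge N^{-1/4}$ if $c_0$ is small enough. Assume $r\geq 1$ and fix an injection of $R$. Count the extensions that satisfy all constraints not belonging to $C[R]$. The expectation is $(1-O(1/N))pN^r$.

One vertex color affects $O(N^{r-1})$ extensions. For $s\geq1$ there are $O(N^s)$ ridges with exactly $s$ vertices outside the image of $R$, and each affects $O(N^{r-s})$ extensions. The squared effects thus sum to $O(N^{2r-1})$. By bounded differences, the estimate fails with probability $\exp(-\Omega(\eta^2p^2N))\le\exp(-\Omega(N^{1/4}))$. There are only polynomially many choices of $C$, $R$ and the injection.
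\end{proof}

We will repeatedly use the following consequence, which we call \emph{uniformity}. The restriction to $R$ of a uniformly random copy of $C$ has a distribution within a factor $1\pm3\eta$ of the uniform distribution on the copies of $C[R]$.

\begin{proof}[Proof of items 1, 3 and 4 of Theorem~\ref{thm:weighted}]
The bound on $w$ follows from $\pi(\bm)\ge N^{-1/4}$. Let $\sigma$ be a ridge of winding $m$. If $m=0$, a vertex completing $\sigma$ to a coherent face may have any color. Otherwise its color must be $k(\sigma)$. In both cases, Lemma~\ref{lem:count} gives
\[
\sum_{T\supset\sigma}w(T)=(1\pm\eta)\frac{D}{\mu(m)}\sum_{j=0}^M2^{-j}\,|\{\bm\in\cP_j:m_0=m\}| .
\]
A nonzero winding of level $j$ occurs in $\cP_j$, possibly in $\cP_{j-1}$, and nowhere else. The winding $0$ occurs in $\cP_0$, and $\sum_j2^{-j}\le 2$. So the right-hand side is $\asymp D$.

For item 4, a ridge is $J$-exposed with probability $O(2^{-M}+1/n)=O(1/n)$. Sum Lemma~\ref{lem:count}, with $R=\emptyset$, over the corresponding configurations on $d$ points.

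For item 3, condition on the colors. Each $w(T)$ then has expectation $(D/N)\sum_j2^{-j}|\cP_j|\ge D/N$. Changing one label changes the total weight by at most $DN^{1/4}$. By bounded differences, the total weight is less than half its mean with probability at most $\exp(-\Omega(N^{d-1/2}))$. Since $d\geq 2$, this survives a union bound over the at most $(d+2)^N$ choices of the sets.
\end{proof}

\subsection{Proof Outline of the Spectral Gap}

Assume the conclusion of Lemma~\ref{lem:count}. Fix a $(d-1)$-cochain $a$ and put $g=\delta a$.

For a color vector $\tau=(\tau_0,\dots,\tau_d)$ and a winding vector $\bm$, let $\mathcal T(\tau,\bm)$ be the set of coherent tuples $(v_0,\dots,v_d)$ of distinct vertices in which $v_i$ has color $\tau_i$ and the ridge omitting $v_i$ has winding $m_i$. We do not require the colors to be distinct. These tuples are the copies of a configuration, so
\begin{equation}\label{eq:size}
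|\mathcal T(\tau,\bm)|=(1\pm\eta)(N/n)^{d+1}\pi(\bm).
\end{equation}
Let $P(\tau,\bm)$, $Q(\tau,\bm)$ and $\Var(\tau,\bm)$ be the mean, mean square and variance of $g$ on this set. Put
\[
E_j(\tau)=\sum_{\bm\in\cP_j}Q(\tau,\bm),\qquad E(\tau)=\sum_{j=0}^M2^{-j}E_j(\tau).
\]
Below, $\E_\tau$ is the average over $[n]^{d+1}$, and $m\be_i$ is the vector with $m$ in position $i$ and zeros elsewhere.

We first control the variance and then the mean of $g$ on tuples with at most one non-plain ridge. We then reduce arbitrary tuples to these.

\begin{claim}\label{cl:var}
If $m$ has level $j$, then $\Var(\tau,m\be_i)\lesssim E_j(\tau)+E_0(\tau)$.
\end{claim}

\begin{claim}\label{cl:mean}
We have $\E_\tau\sum_m\mu(m)P(\tau,m\be_0)^2\lesssim\E_\tau E(\tau)+\eta^2N^{-d}|a|^2$.
\end{claim}

\begin{claim}\label{cl:cone}
The mean of $g^2$ over all tuples of $d+1$ distinct vertices is $\lesssim\E_\tau\sum_m\mu(m)Q(\tau,m\be_0)$.
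\end{claim}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:weighted}, assuming the claims]
We may assume that $a$ is orthogonal to $B^{d-1}$. By \eqref{eq:complete}, the mean of $g^2$ over all tuples is then $\asymp N^{-d}|a|^2$. Since $Q=\Var+P^2$, the three claims give
\[
N^{-d}|a|^2\lesssim\E_\tau E(\tau)+\eta^2N^{-d}|a|^2 .
\]
For large $N$ the last term can be absorbed into the left-hand side. Finally, \eqref{eq:size} and the definition of $w$ give $\sum_Tw(T)g(T)^2\asymp DN^d\E_\tau E(\tau)$.
\end{proof}

\subsection{Proving the Claims}

\begin{proof}[Proof of Claim~\ref{cl:var}]
Write $\bm=m\be_i$ and $\mathcal T=\mathcal T(\tau,\bm)$. For each position $h$ there is $\bm'\in\cP_0\cup\cP_j$ that agrees with $\bm$ outside $h$. If $h=i$ or $m=0$, put $-1$ in position $h$. Otherwise put $-1-m$ there.

\emph{Pairs that differ in one position.} Fix $h$. Take points $v_t^0,v_t^1$ of color $\tau_t$ for $0\le t\le d$. For $y\in\{0,1\}^{d+1}$ let $T_y=(v_0^{y_0},\dots,v_d^{y_d})$. Each ridge of these tuples is shared by two of them, with opposite parities of $y$. Hence
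\begin{equation}\label{eq:oct}
\sum_y(-1)^{y_0+\dots+y_d}g(T_y)=0 .
\end{equation}
Give every ridge that omits position $t$ the winding $m'_t$, with pointer $\tau_t$ if it is not plain. We make one exception: the common ridge of $T_{\mathbf 0}$ and $T_{\be_h}$ gets winding $m_h$, with pointer $\tau_h$ if it is not plain.

In a copy of this configuration, $T_{\mathbf 0}$ and $T_{\be_h}$ belong to $\mathcal T$, and every other $T_y$ belongs to $\mathcal T(\tau,\bm')$. Apply Cauchy--Schwarz to \eqref{eq:oct} and average over the copies. By uniformity, the mean of $(g(T)-g(T'))^2$, over pairs in $\mathcal T$ that differ exactly in position $h$, is
\[
\lesssim Q(\tau,\bm')\le E_j(\tau)+E_0(\tau).
\]

\emph{Disjoint pairs.} Now take three layers of points $v_t^0,v_t^1,v_t^2$ of color $\tau_t$. Consider the $d$-sets that have at most one point in each position and lie in layers $0,1$ or in layers $1,2$. If such a set omits position $t$, give it winding $m_t$, with pointer $\tau_t$ if it is not plain.

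The copies of the configuration induced on layers $0$ and $2$ are exactly the pairs of disjoint tuples in $\mathcal T$. We can walk from layer $0$ to layer $1$ and on to layer $2$ in $2(d+1)$ steps, changing one position at a time. Each step induces a pair of the kind treated above. By Cauchy--Schwarz and uniformity, the same bound holds for disjoint pairs.

\emph{All pairs.} Only $O(N^d)$ tuples meet a given set of $2(d+1)$ vertices, while $|\mathcal T|\gtrsim N^{d+3/4}$. So any two tuples of $\mathcal T$ are both disjoint from at least half of $\mathcal T$. Passing through such a third tuple shows that the mean of $(g(T)-g(T'))^2$ over all pairs is at most $8$ times its mean over disjoint pairs. The mean over all pairs equals $2\Var(\tau,\bm)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:mean}]
Fix $\tau$. Consider the $d$-tuples of distinct vertices with colors $(\tau_t)_{t\ne i}$ and winding $m$, with pointer $\tau_i$ if $m\ne0$. Let $\alpha_i(m)$ be the mean of $(-1)^ia$ on these tuples, and let $\beta_i(m)$ be the root mean square of $a$ on them. Put $R(\tau)=\sum_{i,m}\mu(m)\beta_i(m)^2$. There are $(1\pm\eta)(N/n)^d\pi(m)$ such tuples, so
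\begin{equation}\label{eq:R}
\E_\tau R(\tau)\lesssim N^{-d}|a|^2 .
\end{equation}

We use the notation of Lemma~\ref{lem:double} for these numbers $\alpha_i(m)$. By uniformity,
\begin{equation}\label{eq:PS}
|P(\tau,\bm)-S(\bm)|\le3\eta\sum_i\beta_i(m_i).
\end{equation}
Every nonzero entry of a vector in $\cP_j$ has level $j$ or $j+1$. Thus, with $\bar e_j=\max(e_j,e'_j)$, inequality \eqref{eq:PS} gives
\[
\sum_j2^{-j}\bar e_j^{\,2}\lesssim E(\tau)+\eta^2R(\tau).
\]

Let $z_j=2^{-j/2}|u_j|$, and set $z_{M+1}=\bar e_{M+1}=0$. By \eqref{eq:double}, for $0\le j\le M$,
\[
z_j\le\frac{z_{j+1}}{\sqrt2}+O\bigl(2^{-j/2}(\bar e_j+\bar e_{j+1})\bigr).
\]
Taking $\ell_2$-norms and using $1/\sqrt2<1$, we obtain $\sum_j2^{-j}u_j^2\lesssim\sum_j2^{-j}\bar e_j^{\,2}$, with a constant independent of $M$. This is the step that uses the heavy tail of $\mu$.

By \eqref{eq:same}, we have $|x|\le|u_0|+e_0$, and $|S(m\be_0)|\le|x|+|u_j|+3e_j$ when $m$ has level $j$. Therefore
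\[
\sum_m\mu(m)S(m\be_0)^2\lesssim E(\tau)+\eta^2R(\tau).
\]
By \eqref{eq:PS}, the same holds with $P(\tau,m\be_0)$ in place of $S(m\be_0)$. Average over $\tau$ and apply \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:cone}]
We draw a random configuration on the points $v_0,\dots,v_d,y,y_0,\dots,y_d$. Write $T=(v_0,\dots,v_d)$ and $\sigma_i=T\setminus v_i$. The colors of all the points are independent and uniform. The ridge $\sigma_i$ gets an independent winding $m_i$ drawn from $\mu$. If $m_i\neq0$, its pointer is the color of $y_i$. All other $d$-sets are plain. Now take a uniformly random copy of this configuration.

The configuration induced on $T$ has the distribution used in Construction~\ref{con:random}. By Lemma~\ref{lem:count} and uniformity, the image of $T$ is within a factor $2$ of a uniformly random tuple of distinct vertices.

Applying $\delta g=0$ to $(y,T)$, and then to each $(y,y_i,\sigma_i)$, gives
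\[
g(T)=\sum_i\pm g(y_i,\sigma_i)+\sum_i\sum_{v\in\sigma_i}\pm g(y,y_i,\sigma_i\setminus v).
\]
The tuple $(y_i,\sigma_i)$ is a nearly uniform element of $\mathcal T(\tau,m_i\be_0)$, where $\tau$ is uniform and independent of $m_i$. The tuple $(y,y_i,\sigma_i\setminus v)$ is a nearly uniform element of $\mathcal T(\tau,\mathbf 0)$, again with $\tau$ uniform. The claim follows from Cauchy--Schwarz and $\mu(0)\ge1/4$.
\end{proof}

\section{Bounded Codegree via Simultaneous Signings}\label{sec:sign}

For a real function $w$ on the $(d+1)$-subsets of $V$, let $\Delta_w$ be the symmetric operator on $(d-1)$-cochains with quadratic form $\sum_Tw(T)\,\delta a(T)^2$. Its diagonal entries are the weighted codegrees $\deg_w(\sigma)=\sum_{T\supset\sigma}w(T)$. The goal of this section is the following rounding theorem, from which we then conclude Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:round}
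Let $K$ be sufficiently large in terms of $d$. Suppose that $0\le w\le1$ and $\deg_w\le K$. Then there is a $\{0,1\}$-valued $w'$, supported inside the support of $w$, such that $\|\Delta_{w'}-\Delta_w\|\lesssim\sqrt{K\log^3K}$.
\end{theorem}

It follows by iterating a single-step lemma. The lemma adapts the simultaneous signing argument of \cite[Section 4]{BDM24} to irregular complexes, and adds control of the codegrees.

\begin{lemma}\label{lem:sign}
Let $\mathcal F$ be a family of $(d+1)$-sets with all codegrees at most $K$, where $K\ge2$. There is $f:\mathcal F\to\{\pm1\}$, extended by zero, with $\|\Delta_f\|\lesssim\sqrt{K\log^3K}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}, assuming Lemma~\ref{lem:sign}]
Round $w$ down to a function $w_r$ with values in $2^{-r}\Z$, where $r$ is so large that $\|\Delta_{w_r}-\Delta_w\|\le1$. Suppose that $s\ge1$, that $w_s$ has values in $2^{-s}\Z\cap[0,1]$, and that $\deg_{w_s}\le2K$. The sets on which $2^sw_s$ is odd form a family with codegrees at most $2^{s+1}K$. Let $f$ be the signing of this family given by Lemma~\ref{lem:sign}, and put $w_{s-1}=w_s+2^{-s}f$.

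Then $w_{s-1}$ has values in $2^{-s+1}\Z\cap[0,1]$, its support is contained in that of $w_s$, and
\[
\|\Delta_{w_{s-1}}-\Delta_{w_s}\|\lesssim2^{-s/2}s^{3/2}\sqrt{K\log^3K}.
\]
These errors sum to $O(\sqrt{K\log^3K})$, which is less than $K-1$ for large $K$. Codegrees are diagonal entries, so they stay below $2K$ throughout. Take $w'=w_0$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:sign}}

For a $(d-1)$-set $\rho$, let $A_\rho^f(u,v)=f(\rho\cup\{u,v\})$ be the signed adjacency matrix of its link, and let $a_\rho(u)=a(\rho,u)$. Two ridges of a top face meet in a unique such $\rho$. Expanding the squares therefore gives
\[
\langle a,\Delta_fa\rangle=\sum_\sigma\deg_f(\sigma)a(\sigma)^2-\sum_\rho\langle a_\rho,A^f_\rho a_\rho\rangle,
\qquad \sum_\rho|a_\rho|^2=d|a|^2 .
\]
So it suffices to bound all the numbers $|\deg_f(\sigma)|$ and all the norms $\|A_\rho^f\|$.

Choose $f$ uniformly at random. Let $\alpha=C\sqrt{K\log K}$, for a large constant $C=C(d)$. We define two kinds of bad events.
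\begin{itemize}
\item For a ridge $\sigma$, the event $|\deg_f(\sigma)|>\alpha$. It has \emph{size} $1$.
\item For a $(d-1)$-set $\rho$ and disjoint nonempty $S,S'$ whose union is connected in the link of $\rho$, the event $|\mathbf 1_S^\top A_\rho^f\mathbf 1_{S'}|>\alpha\sqrt{|S||S'|}$. It has \emph{size} $|S|+|S'|$.
\end{itemize}
The sum in the second event has at most $K\min(|S|,|S'|)$ terms. By bounded differences, an event of size $s$ has probability at most $2\exp(-\alpha^2s/(4K))$. It depends on at most $sK$ signs.

In a graph of maximum degree $K$, a vertex lies in at most $(eK)^{s-1}$ connected sets of size $s$. Hence each sign affects at most $(d+1)^2(2eK)^s$ events of size $s$. Put $\xi=(8e(d+1)^2K^2)^{-1}$, and let $x_A=\xi^s$ for an event $A$ of size $s$. Then
\[
\sum_{A'\sim A}x_{A'}\le sK(d+1)^2\sum_{t\ge1}(2eK\xi)^t\le\frac s2 .
\]
It follows that $x_A\prod_{A'\sim A}(1-x_{A'})\ge(\xi/e)^s$, which is at least $\Pr[A]$ when $C$ is large. By the Local Lemma, some $f$ avoids all the bad events.

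For arbitrary disjoint $S,S'$, split $S\cup S'$ into connected components and apply Cauchy--Schwarz. This gives $|\mathbf 1_S^\top A_\rho^f\mathbf 1_{S'}|\le\alpha\sqrt{|S||S'|}$. By Lemma~\ref{lem:BL}, $\|A_\rho^f\|\lesssim\alpha\log K$ for every $\rho$. \qed

\subsection{Concluding Theorem~\ref{thm:main}}

Take $w$ from Theorem~\ref{thm:weighted}, where $D$ is a sufficiently large constant depending on $d$, and $N$ is large enough that $w\le1$. Theorem~\ref{thm:round} gives $w'$ with
\begin{equation}\label{eq:close}
\|\Delta_{w'}-\Delta_w\|\lesssim\sqrt{D\log^3D}.
\end{equation}
Let $X$ consist of the complete $(d-1)$-skeleton on $V$ and the top faces $T$ with $w'(T)=1$.

\paragraph{Codegrees.} By \eqref{eq:close} and the choice of $D$, all codegrees are $\asymp D$. Hence $X$ is pure and $|X(d)|\asymp DN^d$.

\paragraph{Spectral gaps.} Apply item 2 of Theorem~\ref{thm:weighted} and \eqref{eq:close} to cochains orthogonal to $B^{d-1}$. Together with \eqref{eq:complete}, this gives
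\begin{equation}\label{eq:compare}
\sum_{T\in X(d)}\delta a(T)^2\gtrsim\frac DN\sum_{|T|=d+1}\delta a(T)^2 .
\end{equation}
Adding a coboundary to $a$ changes neither side, so \eqref{eq:compare} holds for all $a$.

Let $\rho$ be a face, possibly empty, whose link has dimension $d'\ge1$. Applying \eqref{eq:compare} to cochains supported on the ridges containing $\rho$ gives the same inequality for the link. By \eqref{eq:complete} and the codegree bound, the link has a constant gap in degree $d'-1$.

For $i\le d'-1$, the $i$-skeleton of the link is complete, and each $i$-face lies in $\asymp DN^{d'-1-i}$ top faces. So \eqref{eq:complete} also gives a constant gap in each degree $i\leq d'-2$.

\paragraph{Geometric overlap.} Suppose first that the vertex images are in general position, and take $V_0,\dots,V_d$ from Fact~\ref{fact:pach}. We count faces as in \cite{PRT16}. Let $a$ and $a'$ be the alternating extensions of the indicators of $V_1\times V_2\times\dots\times V_d$ and $V_0\times V_2\times\dots\times V_d$. The product $\delta a(T)\,\delta a'(T)$ equals $-1$ if $T$ has one vertex in each $V_i$, and equals $0$ otherwise.

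Thus the number of such top faces in $X$ is $-\langle a,\Delta_{w'}a'\rangle$. We have $|a|,|a'|\le N^{d/2}$. By item 3 of Theorem~\ref{thm:weighted} and \eqref{eq:close}, this number is $\gtrsim DN^d$. All these faces cover a common point. For an arbitrary affine map, perturb it into general position and pass to a limit. The conclusion persists because simplices are compact and there are finitely many sets of faces.

\paragraph{Topological overlap.} The labeled complex $X$ is a winding lift. Let $F$ be the map from Lemma~\ref{lem:map}, and fix $z\in\R^d$. Every top face $T$ of $X$ is coherent and contains a ridge $\sigma$ with winding $p_j\neq 0$ for some $j$. The colors and the pointer of $\sigma$ are exactly the colors of $T$.

If $T$ is thick, then it has a repeated color or its pattern is $B_M$. If $T$ is thin and covers $z$, then it has a color in $J(z)$. In both cases $\sigma$ is $J(z)$-exposed. By item 4 of Theorem~\ref{thm:weighted}, at most $O(DN^d/n)$ top faces cover $z$. The topological overlap is therefore $O(1/n)=O(N^{-c_0})$. Taking $c<c_0$ small enough completes the proof. \qed

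\section{A Bounded Degree Construction}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:bounded}. We use the same patterns, but the level is now determined by the position in an expander, so that each vertex sees only a bounded number of levels.

Fix a small $\lambda=\lambda(d)\le1/(2d)$, and let $L$ be a large member of the family in Fact~\ref{fact:hdx}. Its vertices have types $0,\dots,d$. Let $Y$ be the partite product of $L$ with itself. Its vertices are the pairs of vertices of equal type. Its top faces are indexed by the pairs $(\tau,T)\in L(d)^2$, with vertices $(\tau_i,T_i)$.

The links of $Y$ are partite products of links of $L$. In a link of $L$ the chamber graph is connected, so the bipartite graph between any two types is connected. This property passes to partite products, so the links of $Y$ of positive dimension are connected. In a one-dimensional link, the singular values are products of singular values of the two factors, so the second eigenvalue is at most $\lambda$. By Fact~\ref{fact:hdx}, $Y$ is an $\Omega(1)$-spectral expander. All degrees in this section are bounded, so weighted and unweighted norms are comparable.

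Let $\Gamma$ be the chamber graph of $L$, and let $b=O(1)$ bound its degrees. Fix a root $T_*$, and let $h(T)$ be the distance from $T_*$ in $\Gamma$. Let $H$ be the least radius for which the ball around $T_*$ contains more than half of $\Gamma$. The ball of radius $H-1$ contains between $|\Gamma|/(2b+2)$ and $|\Gamma|/2$ vertices. By expansion, the sphere $\Gamma_H=\{T:h(T)=H\}$ has size $\gtrsim|\Gamma|$.

Choose $r=O(1)$ with $4^r\ge4b$. Put $M=rH$, and let $j(T)=r(H-h(T))$ when $h(T)\le H$.

\begin{construction}
The following patterns are \emph{allowed} at $T\in L(d)$.
\begin{itemize}
\item At every $T$, the pattern $A_0$.
\item If $1\le h(T)\le H$, also $A_j$ for $j(T)\le j\le j(T)+r$, and $B_j$ for $j(T)\le j<j(T)+r$.
\item At $T_*$, also $A_M$ and $B_M$.
\end{itemize}
Start with the $(d-1)$-skeleton of $Y$, and declare its ridges plain. For every $(\tau,T)$ and every ordering $\bm$ of a pattern allowed at $T$, attach a top cell with the vertices of $(\tau,T)$, as follows. Let $\sigma_i$ be the ridge of $(\tau,T)$ that omits type $i$. If $m_i=0$, the $i$-th ridge of the new cell is $\sigma_i$. Otherwise it is a new ridge named $(\sigma_i,m_i,\tau_i)$, which has the same boundary as $\sigma_i$, winding $m_i$ and pointer $\tau_i$. Ridges with the same name are identified.

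Call the resulting cell complex $Z$, and color each vertex by its first coordinate. Let $X$ be the barycentric subdivision of $Z$.
\end{construction}

Only $O(1)$ patterns are allowed at each $T$. Hence $X$ is a pure simplicial complex of bounded degree with $N\asymp|\Gamma|^2$ vertices.

\begin{lemma}\label{lem:Z}
Every $i$-cochain $a$ on $Z$, with $0\le i\le d-1$, satisfies $\dist(a,B^i)\lesssim|\delta a|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}, assuming Lemma~\ref{lem:Z}]
Consider the subdivision chain map, and the chain map that sends each barycenter to the vertex of largest type in its cell. Let $\mathrm{sd}^*$ and $\kappa^*$ be the dual maps on cochains. The standard chain homotopy on an ordered simplex gives an operator $\mathcal H$ on the cochains of $X$ with
\[
I-\kappa^*\mathrm{sd}^*=\delta\mathcal H+\mathcal H\delta .
\]
All three operators are given by fixed formulas inside each closed cell, so they have norm $O(1)$.

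Let $a$ be a cochain on $X$ of degree at most $d-1$. By Lemma~\ref{lem:Z}, $\mathrm{sd}^*a$ differs from a coboundary by a cochain $a'$ with $|a'|\lesssim|\delta a|$. Then $a$ differs from a coboundary by $\kappa^*a'+\mathcal H\delta a$, whose norm is $\lesssim|\delta a|$. So $X$ is an $\Omega(1)$-spectral expander.

The complex $Z$ is a winding lift with $\asymp|\Gamma|^2$ top cells. Its thick cells are those with pattern $B_M$. They all have $T=T_*$, so there are $O(|\Gamma|)$ of them. Under the map of Lemma~\ref{lem:map}, a thin cell over $(\tau,T)$ covers $z$ only if $\tau$ meets $J(z)$. This leaves $O(1)$ choices of $\tau$, and hence $O(|\Gamma|)$ cells. Each cell is subdivided into $(d+1)!$ top faces, so the topological overlap of $X$ is $O(1/|\Gamma|)=O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
For $i\le d-2$ the bound is inherited from $Y$, because $Z$ has the same $(d-2)$-skeleton and contains all the ridges of $Y$. Let $a$ be a $(d-1)$-cochain, and let $a^0$ be its restriction to the plain ridges. We order vertices by type.

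Fix $\tau$. For each $T$, let $e(T)$ be the maximum of $|\delta a|$ over the top cells attached at $(\tau,T)$. Let $\alpha_i(m)$ be $(-1)^i$ times the value of $a$ on the $i$-th ridge of winding $m$ at $(\tau,T)$. In the notation of Lemma~\ref{lem:double}, $S(\bm)$ is the value of $\delta a$ on the cell with windings $\bm$, and $x(T)=\delta a^0(\tau,T)$. Each inequality of that lemma holds at $T$ whenever the patterns it involves are allowed there.

If $T$ and $T'$ share the ridge omitting type $i$, then they have the same value of $s_i(m)$ for every winding $m$ used at both. Taking $m=p_0$ in \eqref{eq:same} gives
\begin{equation}\label{eq:grad}
|x(T)-x(T')|\le e(T)+e(T') .
\end{equation}

Let $U(T)$ be the value of $u_{j(T)}$ at $T$ when $h(T)\le H$, and let $U(T)=0$ otherwise. For $1\le h(T)\le H$, choose a neighbor $T'$ with $h(T')=h(T)-1$. Then $j(T')=j(T)+r$, and $A_{j(T')}$ is allowed at both $T$ and $T'$. Apply \eqref{eq:double} $r$ times at $T$, and then apply \eqref{eq:same} at $T$ and at $T'$. This yields
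\[
|U(T)|\le2^{-r}|U(T')|+O\bigl(e(T)+e(T')\bigr).
\]
At the root, \eqref{eq:double} gives $|U(T_*)|\le2e(T_*)$. Each $T'$ is chosen at most $b$ times, and $2^{-r}\sqrt b\le1/2$. Taking $\ell_2$-norms over $\Gamma$, we get $\|U\|_2\lesssim\|e\|_2$.

On $\Gamma_H$ we have $j(T)=0$, so $|x(T)+U(T)|\le e(T)$. Hence the restriction of $x$ to $\Gamma_H$ has norm $O(\|e\|_2)$. By \eqref{eq:grad} and the expansion of $\Gamma$, the function $x$ is within $O(\|e\|_2)$ of a constant function. Since $|\Gamma_H|\gtrsim|\Gamma|$, it follows that $\|x\|_2\lesssim\|e\|_2$.

Finally, by \eqref{eq:same} and at most $r$ applications of \eqref{eq:double}, every $s_i(m)$ occurring at $T$ is $O(|U(T)|+|x(T)|+e(T))$ in absolute value.

Now sum the squares of these bounds over $\tau$. We obtain $|\delta a^0|\lesssim|\delta a|$. We also obtain that the differences between the values of $a$ on the new ridges and on their plain counterparts have norm $\lesssim|\delta a|$. By the spectral gap of $Y$, there is a $(d-2)$-cochain $a''$ with $|a^0-\delta a''|\lesssim|\delta a|$ on $Y$. The coboundary $\delta a''$ takes the same value on ridges with the same boundary, and each plain ridge has $O(1)$ such copies. Therefore $|a-\delta a''|\lesssim|\delta a|$ on $Z$.
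\end{proof}

\end{document}
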